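# Exact input-to-state stability criteria and optimal gains for a superlinear ODE–PDE system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semilinear heat equation with absorption of order $m>1$, coupled to a dissipative ODE and disturbed through its Dirichlet data. Dashkovskiy, Kapustyan and Slynko gave sufficient conditions for well-posedness and input-to-state stability (ISS) on an interval, for bounded Lipschitz disturbances. We treat every space dimension and locally integrable disturbances. With the state measured in $L^r$ and the disturbance in $L^p$ in time, the system is ISS if and only if it is globally asymptotically stable without disturbance and $\max\{p,m-1\}>2r$. The exponent condition alone characterizes ISS with respect to the global attractor. In the exponentially stable case we determine the optimal gain, up to constant factors, for all exponents.

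## 1. Setting and previous results

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded smooth domain, and fix $r\in[1,\infty)$. We consider

$$
u_t=\Delta u+f(u)+B(z)\cdot x,\qquad u|_{\partial\Omega}=d,\qquad \dot x=F(x)+\int_\Omega D(z)u\,dz. \tag{1}
$$

The state $\xi=(u,x)$ is measured in $E=L^r(\Omega)\times\mathbb R^n$ by $\|\xi\|=\|u\|_r+|x|$. The initial state is $\xi_0=(\varphi,x_0)$. A diffusion coefficient can be removed by rescaling time.

Throughout, $f$ and $F$ are locally Lipschitz and vanish at $0$. We assume that, for some $m,k>1$, $\sigma\ge0$, $\alpha,\Lambda>0$ and some symmetric positive definite matrix $P$:

- **(H1)** $sf(s)\le\sigma s^2-\alpha|s|^{m+1}$ and $|f(s)|\le\Lambda(|s|+|s|^m)$.
- **(H2)** $x\cdot PF(x)\le\sigma|x|^2-\alpha|x|^{k+1}$.
- **(H3)** $D\in L^{r'}(\Omega;\mathbb R^n)$, and $B\in L^b(\Omega;\mathbb R^n)$ for some $b\ge r$ with $b>N/2$.

We write $\mu=m-1$ and $\rho(z)=\operatorname{dist}(z,\partial\Omega)$.

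**The result to be improved.** Dashkovskiy, Kapustyan and Slynko [1, Theorems 5.1 and 5.3] treat $N=1$, $r=2$ and $m=k=2q-1\ge2$. Their disturbances are bounded and Lipschitz, with $d(0)=0$. Their assumptions imply (H1)–(H3). They also require stability of the uncoupled PDE and several inequalities which make a particular quadratic functional a Lyapunov function. They obtain existence and an exponential ISS estimate with gain of order $\delta+\delta^m$, where $\delta=\|d\|_\infty$. They ask for extensions to higher dimensions and to unstable PDE components.

**Other results.**

- For scalar nonlinear parabolic equations with bounded Dirichlet inputs, ISS is known by monotonicity methods [2] and by generalized Lyapunov functionals; see [3] for a recent account. System (1) is in general not monotone.
- For the linear heat equation on $L^2$, Dirichlet inputs in $L^p(0,T;L^2(\partial\Omega))$ are admissible for $p>4$. On an interval this fails for $p\le4$; see Preußler and Schwenninger [4].
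- Relative to attractors, local ISS [5] and asymptotic gain and practical ISS [6] are known for bounded distributed inputs. Related robustness results cover a PDE–ODE system [7] and a scalar equation with bounded boundary inputs [8].

To my knowledge, the exact range of input exponents and the optimal gains below are new even for the uncoupled scalar equation.

## 2. Statement of the results

### Solutions

Let $S(t)$ be the Dirichlet heat semigroup and $G$ its kernel. Let $(\lambda_j,e_j)$ be orthonormal eigenpairs of $-\Delta$, with $e_1>0$. We use the standard bound [9, §4.6]

$$
0\le G(t,z,y)\le C_T\,\rho(z)\rho(y)\,t^{-N/2-1}e^{-c|z-y|^2/t},\qquad 0<t\le T.
$$

It implies that the Poisson kernel $K=-\partial_{\nu_y}G$ satisfies

$$
0\le K(t,z,y)\le C_T\,\rho(z)\,t^{-N/2-1}e^{-c|z-y|^2/t}. \tag{2}
$$

Let $Y=L^1(\Omega;e_1\,dz)$, and recall that $e_1\asymp\rho$. The semigroup $S$ is positive, contractive and strongly continuous on $Y$. For $t>0$, $S(t)$ is compact on $Y$, because $S(t/2)$ maps $Y$ boundedly into $L^2$ and is compact on $L^2$.

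Let $v_0\in Y$, $d\in L^1((0,T)\times\partial\Omega)$ and $g\in L^1(0,T;Y)$. We say that $v$ *has data* $(v_0,d,g)$ if

$$
v(t)=S(t)v_0+Wd(t)+(S*g)(t),
$$

where

$$
Wd(t)=\int_0^t\!\int_{\partial\Omega}K(t-s,\cdot,y)\,d(s,y)\,dy\,ds,\qquad (S*g)(t)=\int_0^tS(t-s)g(s)\,ds.
$$

Integration against $e_1$ gives $\|v(t)\|_Y\le\|v_0\|_Y+C\|d\|_{L^1}+\|g\|_{L^1(0,T;Y)}$. By density of smooth data, $v\in C([0,T];Y)$. In this class the formula is equivalent to $v(0)=v_0$ together with

$$
\tfrac{d}{dt}\langle v,e_j\rangle=-\lambda_j\langle v,e_j\rangle-\int_{\partial\Omega}d\,\partial_\nu e_j+\langle g,e_j\rangle\quad\text{for all }j.
$$

Hence the formula can be restarted at any time, and $e^{-Lt}v$ has data $(v_0,e^{-Lt}d,e^{-Lt}(g-Lv))$.

A *solution* of (1) is a pair $(u,x)$ such that, for every $T$:

- $u\in L^1(0,T;L^r)$ has data $(\varphi,d,f(u)+B\cdot x)$;
- $x$ is absolutely continuous, $x(0)=x_0$, and the ODE holds almost everywhere.

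Testing with $e_j$ shows that the weak solutions of [1] are solutions in this sense.

For $p\in[1,\infty]$ we measure inputs by

$$
[d]_p=\sup_{t\ge0}\|d\|_{L^p(t,t+1;L^r(\partial\Omega))}\le\|d\|_{L^p(0,\infty;L^r(\partial\Omega))}.
$$

The decisive condition is

$$
\max\{p,\mu\}>2r. \tag{A}
$$

**Theorem 1 (well-posedness).** For every $\xi_0\in E$ and $d\in L^1_{\rm loc}([0,\infty);L^r(\partial\Omega))$ there is a global solution. It is unique if $\varphi$ and $d$ are bounded. It is unique for all data if $f'$ is bounded above, as it is in [1, Theorem 5.1]. If (A) holds and $[d]_p<\infty$, every solution belongs to $C([0,\infty);E)$.

### Stability

Let $\Phi_t$ be the semiflow for $d=0$ on $E_b=L^\infty(\Omega)\times\mathbb R^n$. The system is *0-GAS* if the origin is Lyapunov stable for $\Phi$ and attracts every orbit of $\Phi$. It is *0-LES* if the origin is locally exponentially stable for $\Phi$. Both notions refer to the norm of $E$.

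The system is *$L^p$-ISS with respect to a set $\mathcal M$* if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that every solution with $[d]_p<\infty$ satisfies

$$
\operatorname{dist}(\xi(t),\mathcal M)\le\beta(\operatorname{dist}(\xi_0,\mathcal M),t)+\gamma([d]_p),\qquad t\ge0.
$$

Under (A), define a continuous nondecreasing function $\Gamma$ by $\Gamma(0)=0$ and the following table.

| Exponents | $\Gamma(\delta)$ for $0<\delta\le1$ | $\Gamma(\delta)$ for $\delta\ge1$ |
|---|---|---|
| $p>2r,\ \mu<2r$ | $\delta$ | $\delta^\theta$ |
| $p>2r,\ \mu=2r$ | $\delta$ | $(\log(e\delta))^{1/r}$ |
| $p>2r,\ \mu>2r$ | $\delta$ | $1$ |
| $p=2r,\ \mu>2r$ | $\delta(\log(e/\delta))^{1/(2r)}$ | $1$ |
| $p<2r,\ \mu>2r$ | $\delta^\theta$ | $1$ |

In the first and last rows, $\theta\in(0,1)$ is defined by $\frac1{2r}=\frac\theta p+\frac{1-\theta}\mu$.

**Theorem 2 (main theorem).** The undisturbed system has a global attractor $\mathcal A\ni0$, which is compact in $E$ and bounded in $E_b$. For every $p\in[1,\infty]$ the following hold.

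**(a)** The system is $L^p$-ISS with respect to $\mathcal A$ if and only if (A) holds. In that case every solution also satisfies
$$
\|\xi(t)\|\le C\big(1+\Gamma([d]_p)\big),\qquad t\ge1, \tag{3}
$$
with $C$ independent of the initial state.

**(b)** The system is $L^p$-ISS with respect to the origin if and only if it is 0-GAS and (A) holds.

**(c)** Assume (A). The system is both 0-GAS and 0-LES if and only if there are $C,c>0$ such that every solution satisfies
$$
\|\xi(t)\|\le Ce^{-ct}\|\xi_0\|+C\,\Gamma([d]_p),\qquad t\ge0. \tag{4}
$$

**(d)** Let $\gamma_*(\delta)$ be the supremum of $\|u(t)\|_r$ over $0\le t\le2$, for $\xi_0=0$ and spatially constant inputs $d\in C_c^\infty(0,3)$ with $\|d\|_{L^p(0,\infty;L^r(\partial\Omega))}\le\delta$. If (A) holds, there is $c>0$ such that $\gamma_*(\delta)\ge c\,\Gamma(\delta)$ for all $\delta>0$. If (A) fails, then $\gamma_*(\delta)=\infty$ for all $\delta>0$.

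**Comparison with [1].** The estimate proved in [1, Theorem 5.3], taken at $d=0$, gives 0-GAS and 0-LES. So (4) holds under the hypotheses of that theorem. For $r=2$, $p=\infty$ and large $\delta$, it replaces the gain $\delta^{2q-1}$ by

$$
\delta^{(3-q)/2}\quad(q<3),\qquad \sqrt{\log\delta}\quad(q=3),\qquad 1\quad(q>3).
$$

For a cubic nonlinearity this is $\delta^{1/2}$ in place of $\delta^3$. By (d), these orders are optimal within the input class of [1], for each individual system. For $m>5$ every $p\ge1$ is allowed, although the linear equation requires $p>4$. Section 8 gives examples in which both uncoupled components are unstable.

The constants in (4) are not computed. The globally Lipschitz case treated separately in [1] is outside (H1).

**Tools.** We use several classical ideas: Kato's inequality, the Keller–Osserman barrier [10, 11], the weighted $L^1$ approach of Brezis and of Marcus and Véron, a compactness argument of Baras, Hassan and Véron, and an iteration of Giaquinta and Giusti. The versions needed are proved below. Constants $C,c$ depend only on the system and $p$, unless indicated otherwise. Pointwise inequalities hold for every $t$ and almost every $z$.

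## 3. Comparison estimates

By (H3), $\|S(t)|B|\|_\infty\le Ct^{-N/(2b)}$, which is integrable at $0$. Thus, for $t\le T$,

$$
\|S*(|B||x|)(t)\|_\infty\le C_T\max_{[0,t]}|x|,\qquad \|S*(|B||x|)(t)\|_r\le C\int_0^t|x|. \tag{5}
$$

By (H2), the function $y=(x\cdot Px)^{1/2}$ satisfies, along any solution,

$$
\dot y\le Cy-cy^k+C\|u\|_r\quad\text{a.e.} \tag{6}
$$

**Lemma 3.** Let $v$ have data $(v_0,d,g)$. Suppose $g\le Lv+h$ a.e. on $\{v\ge0\}$, where $L\ge0$ and $0\le h\in L^1(0,T;Y)$. Then

$$
v^+(t)\le e^{Lt}\big(S(t)v_0^++Wd^+(t)+(S*h)(t)\big).
$$

*Proof.* Passing to $e^{-Lt}v$, we may assume $L=0$. Approximate the data in their $L^1$ norms by smooth compactly supported data $(v_{0j},d_j,g_j)$. The corresponding smooth solutions $v_j$ converge to $v$ in $C([0,T];Y)$ and, along a subsequence, a.e.

Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $0\le\chi'\le1$. Then $(\partial_t-\Delta)\chi(v_j)\le g_j^+\mathbf 1_{\{v_j>0\}}$. Use positivity of the kernels and let $\chi(s)\to s^+$. This gives

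$$
v_j^+\le Sv_{0j}^++Wd_j^++S*(g_j^+\mathbf 1_{\{v_j>0\}}).
$$

Finally,
$$
g_j^+\mathbf 1_{\{v_j>0\}}\le h+|g_j-g|+|g|\mathbf 1_{\{v_j>0>v\}},
$$
and the last two terms tend to $0$ in $L^1(0,T;Y)$. ∎

Define
$$
Z_d(t)=\min\{W|d|(t),\ \rho^{-2/\mu}\}.
$$

**Lemma 4.** There are $U_1,U_2\ge0$ with data $(|\varphi|,0,-\alpha U_1^m)$ and $(0,|d|,-\alpha U_2^m)$ respectively, such that

$$
U_1(t)\le\min\{S(t)|\varphi|,(\alpha\mu t)^{-1/\mu}\},\qquad U_2(t)\le CZ_d(t). \tag{7}
$$

Every solution of (1) whose initial and boundary values are bounded in modulus by $|\varphi|$ and $|d|$ satisfies

$$
|u|\le e^{\sigma t}\big(U_1+U_2+S*(|B||x|)\big). \tag{8}
$$

*Proof.* First take bounded data. The equation $U_t-\Delta U=-\alpha|U|^\mu U$ is locally solvable by contraction in $L^\infty$, and Lemma 3 gives its comparison principle. Thus $0\le U_1\le S|\varphi|$ and $0\le U_2\le W|d|\le\|d\|_\infty$, so both solutions are global. Comparison with a spatially constant solution gives $U_1\le(\alpha\mu t)^{-1/\mu}$.

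Put $\kappa=2/\mu$, so that $\kappa m=\kappa+2$. On a ball $|z-z_0|<\ell$ with $\ell<\rho(z_0)$, let

$$
V(z)=A\ell^\kappa(\ell^2-|z-z_0|^2)^{-\kappa},\qquad \alpha A^\mu=2N\kappa+4\kappa(\kappa+1).
$$

Direct differentiation gives $\Delta V\le\alpha V^m$, and $V$ blows up at the boundary of the ball. The function $U_2$ is classical in the interior of $\Omega$ and vanishes initially. Hence $U_2-V$ cannot have a positive maximum. Evaluating at $z_0$ and letting $\ell\uparrow\rho(z_0)$ gives $U_2\le A\rho^{-2/\mu}$.

For general data, truncate $|\varphi|$ and $|d|$ at level $j$. The solutions $U_{i,j}$ increase with $j$ and satisfy $\alpha S*U_{i,j}^m\le S|\varphi|+W|d|$. Integrating against $e_1$ at time $T$ bounds $U_{i,j}^m$ in $L^1(0,T;Y)$. Monotone convergence gives $U_1$, $U_2$ and (7).

Let $U$ be the right side of (8). Its source term is

$$
\sigma U-\alpha e^{\sigma t}(U_1^m+U_2^m)+e^{\sigma t}|B||x|\ \ge\ \sigma U-\alpha U^m+|B||x|.
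$$

On $\{u\ge U\}$ we have $f(u)\le\sigma u-\alpha U^m$. So on that set the source term of $u-U$ is at most $\sigma(u-U)$. Lemma 3 gives $u\le U$. The same argument applies to $-u$. ∎

## 4. The boundary layer

**Lemma 5.** For every $T>0$,

$$
\int_0^T\|W|d|(t)\|_r\,dt\le C_T\|d\|_{L^1(0,T;L^r(\partial\Omega))}. \tag{9}
$$

If (A) holds and $\delta=[d]_p<\infty$, then

$$
\|Z_d(t)\|_r\le C_T\,\Gamma(\delta),\qquad 0\le t\le T, \tag{10}
$$

and the functions $Z_d(t)^r$, $0\le t\le T$, are uniformly integrable.

*Proof.* Choose $\rho_0\in(0,1)$ smaller than the width of a two-sided tubular neighbourhood of $\partial\Omega$. Fix $t\le T$. Set $a(\tau)=\|d(t-\tau)\|_{L^r(\partial\Omega)}$ for $0<\tau<t$, and $a=0$ otherwise.

On $\{\rho\ge\rho_0\}$ the kernel $K$ is bounded, so $W|d|(t)\le C_T\|a\|_1$. This region contributes acceptably to (9), and at most $C_T\min\{\delta,1\}\le C_T\Gamma(\delta)$ to (10).

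For $0<\ell<\rho_0$, let $H(\ell)$ be the $L^r$ norm of $W|d|(t)$ on the hypersurface $\Sigma_\ell=\{\rho=\ell\}$. For $z\in\Sigma_\ell$ and $y\in\partial\Omega$,
$$
e^{-c|z-y|^2/\tau}\le e^{-c\ell^2/(2\tau)}e^{-c|z-y|^2/(2\tau)}.
$$
The integral of the last factor over either hypersurface is at most $C\tau^{(N-1)/2}$. By (2), Schur's test and Minkowski's inequality, with a new $c$,

$$
H(\ell)\le C_T\int_0^\infty\ell\tau^{-3/2}e^{-c\ell^2/\tau}a(\tau)\,d\tau
=C_T\int_0^\infty s^{-3/2}e^{-c/s}a(\ell^2s)\,ds. \tag{11}
$$

The first kernel in (11) has $L^r(d\ell)$ norm $C\tau^{-1+1/(2r)}$, which is integrable on $(0,T)$. This proves (9).

Now assume (A) and $\delta>0$. We have $\|a\|_p\le C_T\delta$. Hölder's and Minkowski's inequalities, applied to the last integral in (11), give

$$
H(\ell)\le C_T\delta\ell^{-2/p},\qquad
\Big(\int_0^{\rho_0}H(\ell)^p\,\ell\,d\ell\Big)^{1/p}\le C_T\delta\quad(p<\infty). \tag{12}
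$$

The second estimate uses $\int_0^\infty a(\ell^2s)^p\ell\,d\ell=\|a\|_p^p/(2s)$. By the coarea formula, it remains to prove

$$
I:=\int_0^{\rho_0}\min\{H(\ell),\ell^{-2/\mu}\}^r\,d\ell\le C_T\Gamma(\delta)^r.
$$

If $p>2r$, then $I\le C_T\delta^r$. If $\mu>2r$, then $I\le C$. These bounds cover all entries $\delta$ and $1$ of the table. For the other four entries, define $\ell_*\in(0,1]$ by

$$
\ell_*^{\,2/p-2/\mu}=\delta. \tag{13}
$$

For the two power entries, $\ell_*^{\,1-2r/\mu}=\delta^{r\theta}$. Extend $H$ by zero to $(0,1)$ and split $I$ at $\ell_*$.

*Case $\mu\le2r<p$, $\delta\ge1$.* Here
$$
I\le C_T\delta^r\int_0^{\ell_*}\ell^{-2r/p}d\ell+\int_{\ell_*}^1\ell^{-2r/\mu}d\ell.
$$
This is at most $C_T\delta^{r\theta}$ if $\mu<2r$, and at most $C_T\log(e\delta)$ if $\mu=2r$.

*Case $p\le2r<\mu$, $\delta\le1$.* Here
$$
I\le C\ell_*^{\,1-2r/\mu}+\int_{\ell_*}^1H^r\,d\ell.
$$
If $p<2r$, the first estimate in (12) gives $I\le C_T\delta^{r\theta}$. If $p=2r$, then $\ell_*^{\,1-2r/\mu}=\delta^r$, and the second estimate in (12) gives

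$$
\int_{\ell_*}^1H^r\,d\ell\le\Big(\int_0^1H^{2r}\ell\,d\ell\Big)^{1/2}\Big(\log\frac1{\ell_*}\Big)^{1/2}\le C_T\delta^r\Big(\log\frac e\delta\Big)^{1/2}.
$$

This proves (10).

Finally, $Z_d\le\varepsilon^{-2/\mu}$ on $\{\rho\ge\varepsilon\}$, while
$$
\int_{\{\rho<\varepsilon\}}Z_d(t)^r\le C_T\int_0^\varepsilon\min\{\delta\ell^{-2/p},\ell^{-2/\mu}\}^rd\ell.
$$
By (A), the right side tends to $0$ with $\varepsilon$. This gives uniform integrability. ∎

## 5. Proof of Theorem 1

Estimates (5)–(9) and Gronwall's lemma give, for any solution on $[0,T]$,

$$
\max_{[0,T]}|x|\le C_T\big(\|\xi_0\|+\|d\|_{L^1(0,T;L^r(\partial\Omega))}\big). \tag{14}
$$

**Bounded data.** By (5), the contraction principle in $L^\infty((0,\tau)\times\Omega)\times C([0,\tau];\mathbb R^n)$ gives a local solution. Its lifespan is bounded below in terms of the supremum norms of the data. By (14), (5), (7) and (8), the solution is bounded in $E_b$ on $[0,T]$ in terms of $T$ and those norms. It is therefore global.

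**General data.** Truncate $\varphi$ and $d$ at $\pm j$, and let $(u_j,x_j)$ be the resulting solutions. On $[0,T]$ the $x_j$ are uniformly bounded, and

$$
|u_j|\le\overline U:=C(U_1+U_2+1),\qquad \overline U\in L^1(0,T;L^r),\quad \overline U^m\in L^1(0,T;Y),
$$

with $C$ independent of $j$. Thus the $x_j$ are equicontinuous. By (H1), the sources $g_j=f(u_j)+B\cdot x_j$ satisfy $\|g_j(t)\|_Y\le\bar g(t)$ for a single $\bar g\in L^1(0,T)$.

Put $I_j=S*g_j$, extended by zero to negative times. Uniformly in $j$ and $t$,
$$
I_j(t)-S(\varepsilon)I_j(t-\varepsilon)\to0\quad\text{in }Y\text{ as }\varepsilon\to0.
$$
Since $S(\varepsilon)$ is compact, all values $I_j(t)$ lie in one compact subset of $Y$. On that set $S(\varepsilon)\to\mathrm{Id}$ uniformly, so the $I_j$ are also equicontinuous.

By the Arzelà–Ascoli theorem, a subsequence of $(u_j,x_j)$ converges in $C([0,T];Y\times\mathbb R^n)$ and a.e. Dominated convergence shows that the limit is a solution. A diagonal argument in $T$ gives a global solution.

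**Uniqueness.** For each $R\ge1$ there is $L_R$ such that

$$
(f(s)-f(\tilde s))\operatorname{sign}(s-\tilde s)\le L_R|s-\tilde s|\qquad(s\in\mathbb R,\ |\tilde s|\le R). \tag{15}
$$

For $|s|\le2R$ this is local Lipschitz continuity. For $|s|>2R$ the left side is at most $\sigma|s|+|f(\tilde s)|$, while $|s-\tilde s|\ge|s|/2\ge1$. If $f'$ is bounded above, (15) holds with one constant for all $\tilde s$.

Let $(u,x)$ and $(\tilde u,\tilde x)$ have the same data. If the data are bounded, take the second to be the solution constructed above. In either case of the theorem, Lemma 3 applied to $\pm(u-\tilde u)$ gives $|u-\tilde u|\le C\,S*(|B||x-\tilde x|)$ on $[0,T]$. Now (5), the local Lipschitz property of $F$ and Gronwall's lemma show that the solutions coincide.

**Continuity.** Under (A) with $[d]_p<\infty$, Lemmas 4 and 5 show that the functions $|u(t)|^r$, $t\le T$, are uniformly integrable. Continuity in $Y$ and Vitali's theorem give continuity in $L^r$. ∎

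## 6. The stability estimates

In this section we assume (A), which always holds for $p=\infty$. We abbreviate $\Gamma=\Gamma([d]_p)$. Time shifts do not increase $[d]_p$, so every estimate can be restarted at any time.

**Lemma 6 (absorption).** Estimate (3) holds. Moreover, there is a closed ball $\mathcal B$ of $E_b$, centred at $0$, such that every solution satisfies

$$
\operatorname{dist}(\xi(t),\mathcal B)\le C\Gamma,\qquad t\ge2. \tag{16}
$$

*Proof.* Let $0\le s<t\le1$. Lemmas 4 and 5, started at $s$, give

$$
\|u(t)\|_r\le C\big((t-s)^{-1/\mu}+\Gamma+\max_{[s,t]}|x|\big). \tag{17}
$$

By (6), $\dot y\le-cy^k+Q$ on $[s,t]$, with a smaller $c$ and $Q=C(1+\sup_{[s,t]}\|u\|_r)$. The function $\tau\mapsto(Q/c)^{1/k}+(c(k-1)(\tau-s))^{-1/(k-1)}$ is a supersolution that is infinite at $s$. Hence

$$
|x(t)|\le C\big((t-s)^{-1/(k-1)}+\sup_{[s,t]}\|u\|_r^{1/k}\big). \tag{18}
$$

Put $M(s)=\max_{[s,1]}|x|$ and $\kappa=\max\{1/\mu,1/(k-1)\}$. Apply (18) and then (17), each on intervals of length $h$. Since $k>1$, Young's inequality gives

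$$
M(s+2h)\le\tfrac12M(s)+C(h^{-\kappa}+\Gamma),\qquad s+2h\le1.
$$

Choose $\vartheta\in(0,1)$ with $\vartheta^\kappa>1/2$, and iterate along $s_j=\vartheta^j/2$:

$$
M(1/2)\le2^{-J}M(0)+C\sum_{j=0}^{J-1}2^{-j}(\vartheta^{-j\kappa}+\Gamma).
$$

Since $M(0)<\infty$, letting $J\to\infty$ gives $M(1/2)\le C(1+\Gamma)$. With (17), this proves (3) at $t=1$, and hence at all $t\ge1$.

If $\Gamma\ge1$, then (16) follows from (3). If $\Gamma\le1$, then $|x|\le C$ on $[1,\infty)$. For $t\ge2$, Lemma 4 started at $t-1$ gives
$$
|u(t)|\le R+CZ_{d(t-1+\cdot)}(1)
$$
with a fixed $R$. By (10), truncating $u(t)$ at $\pm R$ changes it by at most $C\Gamma$ in $L^r$. ∎

**Lemma 7 (tracking).** For every $T$, every $\eta\in\mathcal B$ and every solution $\xi$,

$$
\|\xi(t)-\Phi_t\eta\|\le C_T(\|\xi_0-\eta\|+\Gamma),\qquad 0\le t\le T. \tag{19}
$$

*Proof.* For $\eta=0$, this follows from (5)–(8), (10) and Gronwall's lemma.

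In general, write $\eta=(\tilde\varphi,\tilde x_0)$ and $\Phi_t\eta=(\tilde u,\tilde x)$. This trajectory is bounded in $E_b$ by $C_T$. If $\|\xi_0-\eta\|+\Gamma\ge1$, then (19) follows from the case $\eta=0$. Otherwise that case gives $|x|\le C_T$, so $|F(x)-F(\tilde x)|\le C_T|x-\tilde x|$.

Put $Q(t)=S(t)|\varphi-\tilde\varphi|+S*(|B||x-\tilde x|)(t)$. By (15) and Lemma 3,
$$
|u-\tilde u|\le C_T(Q+W|d|).
$$
By Lemma 4, (5), the boundedness of $(\tilde u,\tilde x)$ and the inequality $1\le C\rho^{-2/\mu}$, we also have
$$
|u-\tilde u|\le C_T(Q+\rho^{-2/\mu}).
$$
Taking the minimum gives $|u-\tilde u|\le C_T(Q+Z_d)$. By (5), (10) and the ODE, the function $e(t)=\|\xi(t)-\Phi_t\eta\|$ therefore satisfies
$$
e(t)\le C_T\Big(e(0)+\Gamma+\int_0^te\Big).
$$
Gronwall's lemma proves (19). ∎

### The attractor

The set $\mathcal B$ is closed in $E$. By (16), every undisturbed solution lies in $\mathcal B$ for $t\ge2$. By (19), each $\Phi_t$ is continuous on $\mathcal B$ in the norm of $E$.

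The set $\Phi_1\mathcal B$ is relatively compact in $E$. Indeed, $u(1)=S(\varepsilon)u(1-\varepsilon)+O(\varepsilon)$ in $L^r$, uniformly over $\mathcal B$, and $S(\varepsilon):L^\infty\to L^r$ is compact.

Thus $\mathcal A_t=\overline{\Phi_tE_b}$, $t\ge3$, is a decreasing family of compact subsets of $\mathcal B$ containing $0$, and $\Phi_s\mathcal A_t=\mathcal A_{t+s}$. By compactness, $\mathcal A=\bigcap_{t\ge3}\mathcal A_t$ satisfies

$$
\Phi_s\mathcal A=\mathcal A,\qquad \omega(T):=\sup_{\eta\in\mathcal B}\operatorname{dist}(\Phi_T\eta,\mathcal A)\to0\quad(T\to\infty).
$$

So $\mathcal A$ is the global attractor.

### Sufficiency in (a)

We combine tracking with uniform attraction, as in the usual proof of upper semicontinuity of attractors. Fix $T\ge1$.

For $t\ge T+2$, apply (16) at time $t-T$ and then (19). This gives
$$
\operatorname{dist}(\xi(t),\mathcal A)\le\omega(T)+C_T\Gamma.
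$$
For $t\le T+2$, apply (19) with a point $\eta\in\mathcal A$ nearest to $\xi_0$, and use invariance of $\mathcal A$. After enlarging $C_T$, the two cases give, for all $t\ge0$,

$$
\operatorname{dist}(\xi(t),\mathcal A)\le\omega(T)+C_T\big(e^{-t}\operatorname{dist}(\xi_0,\mathcal A)+\Gamma\big).
$$

Define $\Theta(s)=s+\inf_{T\ge1}(\omega(T)+C_Ts)$. This function is concave and strictly increasing, and $\Theta(0+)=\Theta(0)=0$. It is therefore continuous and subadditive. Hence

$$
\operatorname{dist}(\xi(t),\mathcal A)\le\Theta\big(e^{-t}\operatorname{dist}(\xi_0,\mathcal A)\big)+\Theta(\Gamma([d]_p)).
$$

This is ISS, for example with $\gamma(\delta)=\Theta(\Gamma(\delta))+\delta$.

### Part (b), given (A)

ISS with respect to the origin clearly implies 0-GAS. Conversely, assume 0-GAS and let $\varepsilon>0$. Choose $\varepsilon'>0$ so that orbits starting in the $\varepsilon'$-ball stay in the $\varepsilon$-ball.

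Each point of $\mathcal A$ has a neighbourhood in $\mathcal A$ that some $\Phi_t$ maps into the $\varepsilon'$-ball. Finitely many such neighbourhoods cover $\mathcal A$. So for large $t$, the set $\mathcal A=\Phi_t\mathcal A$ lies in the $\varepsilon$-ball. Thus $\mathcal A=\{0\}$, and the previous estimate applies.

### Part (c)

Estimate (4) with $d=0$ implies 0-GAS and 0-LES. Conversely, assume both. Since $\mathcal A=\{0\}$, some $\Phi_{T_0}$ maps $\mathcal B$ into the neighbourhood where exponential stability holds. Together with (19), this gives
$$
\|\Phi_t\eta\|\le Ce^{-ct}\|\eta\|,\qquad \eta\in\mathcal B,\ t\ge0.
$$

By (16), choose $\eta\in\mathcal B$ with $\|\xi(2)-\eta\|\le C\Gamma$. By (19), $\|\eta\|\le C(\|\xi_0\|+\Gamma)$. Tracking from time $2$ gives

$$
\|\xi(T+2)\|\le Ce^{-cT}\|\xi_0\|+C_T\Gamma,
$$

with $C$ independent of $T$. Fix $T$ with $Ce^{-cT}\le1/2$. Iteration yields
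$$
\|\xi(j(T+2))\|\le2^{-j}\|\xi_0\|+2C_T\Gamma.
$$
Estimate (19) with $\eta=0$ covers the intermediate times and proves (4).

## 7. Optimality

It remains to prove (d). This also proves the necessity of (A) in (a) and (b), since $\mathcal A$ is bounded.

Call a nonzero function $a:(0,1)\to[0,\infty)$ a *profile* if it is bounded, nonincreasing and right-continuous, and $a(\tau)\le\tau^{-1/\mu}$. Put

$$
J(a)=\Big(\int_0^1a(\ell^2)^r\,d\ell\Big)^{1/r}.
$$

**Lemma 8.** Let $a$ be a profile. Let $d\ge0$ be a bounded, spatially constant input with $d(t)\ge a(2-t)$ for $1<t<2$. Then the solution with $\xi_0=0$ satisfies

$$
M:=\sup_{[0,2]}\|u\|_r\ge cJ(a),
$$

where $c>0$ is independent of $a$ and $d$.

*Proof.* By (6), $\max_{[0,2]}|x|\le CM$. Fix $\tau\in(0,1)$, and set
$$
A=a(\tau),\qquad t_0=2-\tau,\qquad \kappa=\Lambda(1+A^\mu).
$$
Since $a$ is a profile, $\kappa\tau\le2\Lambda$. Define $U(t)=0$ for $t\le t_0$, and

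$$
U(t)=Ae^{-\kappa(t-t_0)}\big(1-S(t-t_0)1\big),\qquad t_0<t\le2.
$$

Then $0\le U\le A$, the source term of $U$ is $-\kappa U$, and its boundary values are at most $d$.

The function $v=U-u$ has source term $-\kappa U-f(u)-B\cdot x$. Consider a point where $v\ge0$. If $u\ge0$, then $u\le U\le A$, so $-f(u)\le\kappa U$. If $u<0$, then $-f(u)\le\sigma|u|\le\sigma v$. In both cases the source term is at most $\sigma v+|B||x|$. Lemma 3 and (5) give

$$
u(2)+CM\ge U(2)\ge e^{-2\Lambda}a(\tau)\big(1-S(\tau)1\big).
$$

Suppose $\rho(z)\le\sqrt\tau$. By the exterior ball condition, $\mathbb R^N\setminus\Omega$ contains a ball of radius $\rho_0\sqrt\tau$ lying within distance $3\sqrt\tau$ of $z$. Since $G$ is at most the Gaussian kernel of $\mathbb R^N$, it follows that $1-S(\tau)1(z)\ge c>0$.

Thus $u(z,2)+CM\ge c\,a(\tau)$ a.e. on $\{\rho^2\le\tau\}$. Letting rational $\tau$ decrease to $\rho(z)^2$ gives
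$$
u(z,2)+CM\ge c\,a(\rho(z)^2)\quad\text{a.e. on }\{\rho<\rho_0\}.
$$
Take $L^r$ norms. The coarea formula and the monotonicity of $a$ yield

$$
M^r\ge c\int_0^{\rho_0}a(\ell^2)^r\,d\ell\ge c\rho_0J(a)^r.\qquad∎
$$

Every profile admits an input $d\in C_c^\infty(0,3)$ as in Lemma 8 with $\|d\|_{L^p(0,3)}\le2\|a\|_p$. For $p<\infty$, majorize $a$ by a step function and then majorize each step smoothly. For $p=\infty$, use a cutoff function.

Multiplying a profile by a constant in $(0,1]$ gives another profile. Under (A) it therefore suffices to find, for each $\delta$, a profile with $\|a\|_p\le C\delta$ and $J(a)\ge c\Gamma(\delta)$. We use $\ell_*$ from (13).

1. *The entries $\delta$ and $1$.* Take $a=\min\{\delta,1\}$.

2. *The two entries $\delta^\theta$.* Take $a=\ell_*^{-2/\mu}\mathbf 1_{(0,\ell_*^2)}$. Then $\|a\|_p=\delta$ and $J(a)=\ell_*^{1/r-2/\mu}=\delta^\theta$.

3. *The entry $\mu=2r<p$, $\delta\ge1$.* Take $a(\tau)=\max\{\tau,\ell_*^2\}^{-1/\mu}$. Then $\|a\|_p\le C\delta$ and $J(a)^r=\log(e/\ell_*)\ge c\log(e\delta)$.

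4. *The entry $p=2r<\mu$, $\delta\le1$.* For $0<\varepsilon\le1$ put
$$
a_\varepsilon(\tau)=\delta\,\big(\log(e/\varepsilon)\big)^{-1/(2r)}\max\{\tau,\varepsilon^2\}^{-1/(2r)}.
$$
Direct integration gives
$$
\|a_\varepsilon\|_{2r}\le2\delta,\qquad J(a_\varepsilon)=\delta\big(\log(e/\varepsilon)\big)^{1/(2r)}. \tag{20}
$$
For $\varepsilon=\ell_*$ we have $\tau^{1/\mu}a_\varepsilon(\tau)\le\delta\ell_*^{2/\mu-2/p}=1$. So $a_{\ell_*}$ is a profile, and $J(a_{\ell_*})\ge c\Gamma(\delta)$.

Finally, suppose (A) fails, so that $p\le2r$ and $\mu\le2r$. Let $0<\delta\le1$. Then $a_\varepsilon(\tau)\le\tau^{-1/(2r)}\le\tau^{-1/\mu}$, so $a_\varepsilon$ is a profile for every $\varepsilon$. By (20), $\|a_\varepsilon\|_p\le2\delta$, while $J(a_\varepsilon)\to\infty$ as $\varepsilon\to0$. Since $\delta$ is arbitrarily small, $\gamma_*=\infty$ on $(0,\infty)$. This completes the proof of Theorem 2. ∎

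## 8. An example with two unstable components

Let $r=2$ and $n=2$, with $N$ and $m>1$ arbitrary. Write $y_j=\langle u,e_j\rangle$ and consider

$$
\begin{aligned}
u_t&=\Delta u+(\lambda_1+\varepsilon)u-|u|^\mu u+x_1e_1+x_2e_2,\\
\dot x_1&=(\varepsilon-1)x_1-|x|^\mu x_1-y_1,\\
\dot x_2&=\varepsilon x_2-|x|^\mu x_2-y_2.
\end{aligned}
$$

Hypotheses (H1)–(H3) hold. For $\varepsilon>0$, the linearizations of the uncoupled PDE and of the uncoupled ODE both have the eigenvalue $\varepsilon$. In particular, the condition $\omega>0$ of [1], which forces $\sigma<\lambda_1$, fails.

Put $\varpi=\lambda_2-\lambda_1>0$ and, for $\kappa>0$,
$$
V=\tfrac12(\|u\|_2^2+|x|^2)+\kappa(x_1y_1-x_2y_2).
$$
Along $\Phi$, differentiation and Young's inequality for the nonlinear cross terms give

$$
\begin{aligned}
\dot V\le{}&2\varepsilon V-x_1^2-\varpi\|u-y_1e_1\|_2^2
+\kappa\big(x_1^2-x_1y_1-y_1^2+y_2^2+\varpi x_2y_2-x_2^2\big)\\
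&-(1-C\kappa)\big(\|u\|_{m+1}^{m+1}+|x|^{m+1}\big),
\end{aligned}
$$

with $C$ independent of $\varepsilon$ and $\kappa$. The bracket multiplied by $\kappa$ in the first line is at most

$$
\tfrac32x_1^2+(1+\tfrac12\varpi^2)\|u-y_1e_1\|_2^2-\tfrac12y_1^2-\tfrac12x_2^2.
$$

Fix $\kappa$ small. Then $V\asymp\|\xi\|^2$ and $\dot V\le-(c-2\varepsilon)V$, with $c>0$ independent of $\varepsilon$. For $0<\varepsilon<c/2$ the system is therefore 0-GAS and 0-LES. By Theorem 2 it is $L^p$-ISS exactly when $p>4$ or $m>5$, and its optimal gain is then comparable to $\Gamma$.
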